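\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Regularization by conservative noise]{The stochastic Zakharov system in dimension $d\ge3$:\\ Prevention of collapse and scattering by conservative noise}
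\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real, mass-conserving multiplicative noise prevents collapse in the Zakharov system in every dimension $d\geq3$. The noise is a white-in-time random density gradient of strength $\sigma$. For smooth localized data of any size, the solution is global and scatters with probability at least $1-C\sigma^{-2/3}$, and with positive probability for every $\sigma>0$. This covers three-dimensional data of negative energy which blow up in finite time without noise. In dimensions $d\ge2$, we also show that any smooth real noise whose gradient does not vanish at the origin, rescaled to large amplitude and long wavelength, postpones collapse beyond any given time with high probability.

Earlier regularization results for this system use non-conservative noise, which acts as a damping. Here the noise accelerates the Schr\"odinger component until it outruns the sound waves that it emits.
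\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of large solutions to the stochastic Zakharov system
\begin{equation}\label{SZ}
\left\{\begin{aligned}
 i\dd X+\Delta X\dd t&=\Re(Y)X\dd t-X\circ\mathrm dW,\\
 i\partial_tY+|\nabla|Y&=-|\nabla||X|^2
\end{aligned}\right.
\end{equation}
on $\R^d$, where $W$ is a \emph{real} Wiener process and $\circ$ is the Stratonovich product. In Zakharov's model of Langmuir waves \cite{Za72}, $X$ is the envelope of the electric field and $\Re Y$ is the ion density. The noise describes random fluctuations of that density \cite{HRSZ25}. It is \emph{conservative}: the mass $\|X(t)\|_{L^2}^2$ is constant along every path.

Without noise, small solutions scatter \cite{HPS13,CHN23}, and so do all solutions in the potential well of the ground state when $d=4$ \cite{CN26}. Large solutions can collapse. Finite-time blow-up solutions were constructed for $d=2$ in \cite{GM94}, for $d=3$ in \cite{Yi26}, and for $d=4$ in \cite{KS24}. Completing the virial argument of Merle \cite{Me96}, Liu \cite{Li26} showed that every radial solution of negative energy blows up in finite time if $d=2,3$.

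Herr, R\"ockner, Spitz and Zhang \cite{HRSZ25,HRSZ24} found that strong noise can suppress collapse with high probability. Spitz, Zhang and Zhao \cite{SZZ26} obtained global existence and scattering in all dimensions $d\ge4$, for a wide range of Sobolev data. These regularization theorems require \emph{non-conservative} noise. Under it, the mass is a geometric Brownian motion which tends to zero, and this decay weakens the nonlinearity. They leave open whether the noise of the plasma model, which removes no mass, can prevent collapse.

We show that it can. Our results are the following.
\begin{enumerate}
\item For $d\ge3$, a conservative noise which is linear in $x$ gives global existence and scattering for arbitrarily large smooth localized data. The probability is close to one for strong noise, and positive for noise of any strength.
\item For $d\geq2$, general smooth conservative noise of large amplitude and long wavelength prevents collapse on any prescribed time interval with high probability. Compactly supported coefficients are allowed.
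\end{enumerate}

\subsection{Formulation of main results}
Let $\beta_1,\dots,\beta_N$ be independent standard Brownian motions, and let
\[
 W(t,x)=\sum_{j=1}^N\phi_j(x)\beta_j(t),\qquad \phi_j \text{ real-valued},\quad \nabla\phi_j\in C_b^\infty(\R^d).
\]
Here $C_b^\infty$ is the space of functions which are bounded with all their derivatives. In the notation of \cite{SZZ26}, we have $W_1=iW$ and $W_2=0$. We write $\cS$ for the Schwartz space, $H^\infty=\bigcap_mH^m$, and $\|g\|_{\Sigma^m}=\|g\|_{H^m}+\|\jb x^mg\|_{L^2}$.

\begin{definition}
A regular solution of \eqref{SZ} on $[0,\tau)$ is an adapted process with paths in $C([0,\tau);\cS\times H^\infty)$ which satisfies \eqref{SZ} for every $x$.

Data $(X_0,Y_0)\in\cS\times H^\infty$ are \emph{localized} if the initial density $n_0=\Re Y_0$ and its time derivative $n_1=-|\nabla|\Im Y_0$ belong to $\cS$. For $R\ge1$ and $M=100(d+6)+1$, the set $\cB_R$ consists of the localized data with
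\[
 \|X_0\|_{\Sigma^M}+\|n_0\|_{\Sigma^M}+\|n_1\|_{\Sigma^M}+\|Y_0\|_{L^2}\le R .
\]
\end{definition}

If $d\ge3$, every real pair $(n_0,n_1)\in\cS\times\cS$ arises in this way. We show in Section~\ref{sec:lwp} that \eqref{SZ} has a unique maximal regular solution, whose lifespan $\tau^*$ is a stopping time.

\medskip\noindent\textbf{I. Global existence and scattering.}
A real noise which is constant in space only changes the phase of $X$. The simplest conservative noise with a dynamical effect is therefore
\begin{equation}\label{linear}
 W(t,x)=\sigma\,x\cdot B(t),\qquad B=\sum_{j=1}^Ne_j\beta_j,\qquad e_j\in\R^d,\quad\sigma>0 .
\end{equation}
It models a fluctuating density gradient. Let $\cU_\sigma(t)$ be the unitary flow of the linear equation $i\dd X+\Delta X\dd t=-X\circ\mathrm dW$, given explicitly in \eqref{flow}.

\begin{theorem}[Global existence and scattering by conservative noise]\label{thm:main}
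Let $d\ge3$, and let $W$ be as in \eqref{linear}, where $e_1,\dots,e_N$ span a space of dimension at least three. For each $R\geq 1$ there are a constant $C$ and a random variable $\sigma_*\geq0$ with
\begin{equation}\label{tail}
 \PP(\sigma_*\ge\sigma)\le C\sigma^{-2/3}\qquad\text{for all }\sigma>0,
\end{equation}
such that the following holds.
\begin{enumerate}
\item[(i)] On the event $\{\sigma_*<\sigma\}$, every solution with data in $\cB_R$ is global and satisfies $\|X(t)\|_{L^\infty}\le C\jb t^{-6/5}$. It scatters: there are $X_+,Y_+\in H^\infty$ such that, for every $s\geq 0$,
\[
 \lim_{t\to\infty}\Big(\|\cU_\sigma(t)^{-1}X(t)-X_+\|_{H^s}+\|e^{-it|\nabla|}Y(t)-Y_+\|_{H^s}\Big)=0 .
\]
\item[(ii)] Almost surely, $\sup_{t\ge0}\|X(t)-\cU_\sigma(t)X_0\|_{L^2}\to0$ as $\sigma\to\infty$, uniformly for data in $\cB_R$.
\item[(iii)] $\PP(\sigma_*<\sigma)>0$ for every $\sigma>0$.
\end{enumerate}
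\end{theorem}

\begin{remark}
(1) There is no condition of size, sign or symmetry, and a single event serves all data in $\cB_R$. For example, let $d=3$, let $X_0\in\cS$ be radial with $\|X_0\|_{L^4}^4>2\|\nabla X_0\|_{L^2}^2$, and let $Y_0=-|X_0|^2$. The energy is negative, so the deterministic solution blows up in finite time by \cite{Li26}. By Theorem~\ref{thm:main}, strong noise makes it global with high probability, and $\|X_+\|_{L^2}=\|X_0\|_{L^2}$.

(2) The effect depends on the finite speed of sound. In the cubic Schr\"odinger equation, the subsonic limit of the Zakharov system, the transform \eqref{frame} removes the noise \eqref{linear} entirely. For that equation this noise does not change the blow-up time.
\end{remark}

\noindent\textbf{II. General noise of long wavelength.}
The noise \eqref{linear} is the long-wave limit of any smooth noise, up to a phase. This leads to our second result.

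\begin{theorem}[Delay of collapse by bounded noise]\label{thm:bounded}
Let $d\ge2$, and let $\phi_1,\dots,\phi_N\in C_b^\infty(\R^d)$ be real, with $\nabla\phi_j(0)\ne0$ for some $j$. Fix localized data, and let $\tau^*_{\sigma,\ell}$ be the lifespan for the noise
\[
 W(t,x)=\sigma\ell\sum_{j=1}^N\phi_j(x/\ell)\beta_j(t).
\]
Then, for every $T<\infty$,
\[
 \lim_{\sigma\to\infty}\ \liminf_{\ell\to\infty}\ \PP(\tau^*_{\sigma,\ell}>T)=1 .
\]
If the vectors $\nabla\phi_j(0)$ span a space of dimension at least three, then
\[
 \liminf_{\ell\to\infty}\PP(\tau^*_{\sigma,\ell}>T)\ge1-C\sigma^{-2/3},
\]
with $C$ independent of $T$ and $\sigma$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:bounded} covers spatially homogeneous noise, and also coefficients in $C_c^\infty$, which satisfy Hypothesis (H) of \cite{SZZ26}. The coefficients in Theorem~\ref{thm:main} are unbounded and do not satisfy that hypothesis. We do not prove existence on all of $[0,\infty)$ for bounded coefficients or for $d=2$. Unlike \cite{SZZ26}, we also require smooth and localized data.
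\end{remark}

\subsection{Background and motivation}
For the focusing Schr\"odinger equation, the simulations of Debussche and Di Menza \cite{DM02} indicated that conservative noise can delay or prevent blow-up. In the other direction, de Bouard and Debussche \cite{BD05} proved that smooth conservative noise can cause blow-up in arbitrarily short time with positive probability. Theorems excluding blow-up were obtained for non-conservative linear noise \cite{BRZ17,SZZ25}, for superlinear noise \cite{BFMZ24}, and for white-noise dispersion \cite{DT11}. In fluid dynamics, energy-conserving transport noise can delay blow-up by enhancing viscous dissipation \cite{FL21}. The system \eqref{SZ} has no dissipation to enhance. To our knowledge, Theorems~\ref{thm:main} and \ref{thm:bounded} are the first results in which conservative noise prevents its collapse.

\subsection{Idea of the proof}
\noindent$\bullet$ \textbf{A moving frame.}
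We first apply the rescaling transform of \cite{BRZ14}. For the noise \eqref{linear} we then use the accelerated frame of Avron and Herbst \cite{AH77}; see \cite{CL76,CN04} for its use in nonlinear equations. The Zakharov system is not Galilean invariant, so the noise survives as a relative translation of the two components by
\[
 \gamma(t)=2\sigma\int_0^tB(s)\dd s .
\]

\noindent$\bullet$ \textbf{Outrunning the sound.}
At time $t$ the Schr\"odinger component fills a ball of radius about $t$ around $\gamma(t)$. Sound travels at speed one. A wave emitted at time $s$ can therefore reach this ball only if $|\gamma(t)-\gamma(s)|\lesssim t$. Since $|\dot\gamma(t)|\approx\sigma t^{1/2}$, this typically forces $t-s\lesssim t^{1/2}/\sigma$. We encode all such encounters in one number $Q_\kappa(\gamma)$. The main step, Proposition~\ref{prop:crit}, is that large solutions are global whenever this number is small. Differences in propagation speed were used by Ozawa and Tsutsumi \cite{OT94} to construct wave operators. Regularization of ordinary differential equations by translation along a path is studied in \cite{CG16}.

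\smallskip\noindent$\bullet$ \textbf{Estimates independent of the path.}
The system loses a derivative, and the usual normal form would cost powers of $|\dot\gamma|$. We recover the derivative by local smoothing, as Kenig, Ponce and Vega did \cite{KPV95}. In the moving frame this estimate does not involve $\gamma$ at all. We combine it with a weighted norm and allow high Sobolev norms to grow, as in the small-data theory of \cite{HPS13}. The growth is at most $t^{1/2}$ at every order, so interpolation absorbs the remaining losses without any smallness of the data.

\section{Functional framework and rescaling transforms}\label{sec:frame}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and fix
\[
 b=\tfrac{11}{20},\qquad k=d+4,\qquad \|g\|_Z=\|\jb x^{5/4}\jb\nabla^kg\|_2 .
\]
We use three standard inequalities. For $a,j\ge0$ with $a+j\le m$,
\begin{equation}\label{interp}
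 \|\jb x^a\jb\nabla^jg\|_2\lesssim\|g\|_2^{1-\frac{a+j}m}\,\|\jb x^mg\|_2^{\frac am}\,\|g\|_{H^m}^{\frac jm}.
\end{equation}
The case $a+j=m$ is \cite[Lemma 4]{NP09}, since the two orderings of $\jb x^a$ and $\jb\nabla^j$ give equivalent norms. The general case follows by H\"older's inequality. Moser's product estimate reads
\begin{equation}\label{moser}
 \|\partial^\alpha g\,\partial^{\alpha'}h\|_2\lesssim\|g\|_\infty\|h\|_{H^m}+\|h\|_\infty\|g\|_{H^m},\qquad|\alpha|+|\alpha'|\le m .
\end{equation}
The Calder\'on--Coifman--Meyer commutator estimate \cite{CM78} reads
\begin{equation}\label{calderon}
 \|[\jb\nabla,n]g\|_2\lesssim\|\nabla n\|_\infty\|g\|_2 .
\end{equation}

\subsection{Rescaling transforms}
Put $D_A=\nabla+iA$. For continuous $A\colon[0,\infty)\to C_b^\infty(\R^d;\R^d)$ and $\zeta\colon[0,\infty)\to\R^d$, consider the deterministic system
\begin{equation}\label{sys}
\left\{\begin{aligned}
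 i\partial_tu+D_A^2u&=nu,&n&=\Re v,\\
 \partial_tv&=i|\nabla|v+\zeta\cdot\nabla v+i|\nabla|\rho,\qquad&\rho&=|u|^2 .
\end{aligned}\right.
\end{equation}
Its regular solutions are those of class $C^1$ in time with values in $\cS\times H^\infty$. They conserve $\|u\|_2$. By It\^o's formula, $(X,Y)$ solves \eqref{SZ} if and only if $(e^{-iW}X,Y)$ solves \eqref{sys} pathwise with $A=\nabla W$ and $\zeta=0$.

For the noise \eqref{linear}, $A=\sigma B(t)$ does not depend on $x$. With $\gamma(t)=2\sigma\int_0^tB$, define $(u,v)$ by
\begin{equation}\label{frame}
 X(t,x)=e^{i\sigma x\cdot B(t)-i\sigma^2\int_0^t|B|^2}u(t,x-\gamma(t)),\qquad Y(t,x)=v(t,x-\gamma(t)).
\end{equation}
Substitution shows that $(u,v)$ solves \eqref{sys} with $A=0$, $\zeta=\dot\gamma$ and data $(X_0,Y_0)$. The same computation gives
\begin{equation}\label{flow}
 \cU_\sigma(t)g=e^{i\sigma x\cdot B(t)-i\sigma^2\int_0^t|B|^2}(e^{it\Delta}g)(x-\gamma(t)),\qquad\text{so that}\quad\cU_\sigma(t)^{-1}X(t)=e^{-it\Delta}u(t).
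\end{equation}

\subsection{Control of the linear Schr\"odinger flow}
Below, $C_A$ denotes a constant which depends on finitely many $C_b^\infty$-seminorms of $A$ and \emph{vanishes if $A=0$}.

\begin{lemma}[Local smoothing]\label{lem:smooth}
There are $c>0$ and a quadratic form $\cE(w)\sim\|w\|_{H^{1/2}}^2$ with the following property. If $w\in C^1(I;\cS)$ solves $i\partial_tw+D_A^2w=nw+F_1+F_2$ with $n$ real, then
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\cE(w)+c\|\jb x^{-b}\nabla w\|_2^2
 &\lesssim\|\jb x^{-b}w\|_2^2+\|\nabla n\|_\infty\|w\|_2^2+C_A\|w\|_{H^{1/2}}^2\\
 &\quad+\|w\|_{H^{1/2}}\|F_1\|_{H^{1/2}}+\|\jb x^bF_2\|_2^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $r=\jb x$, $\omega=x/r$ and $\psi=2r-r^{9/10}$. Then $\nabla\psi\in C_b^\infty$, $|\Delta^2\psi|\lesssim r^{-3}$, and
\[
 \nabla^2\psi=\tfrac9{100}r^{-11/10}\omega\otimes\omega+\big(2-\tfrac9{10}r^{-1/10}\big)r^{-1}(\mathrm{Id}-\omega\otimes\omega)\ge\tfrac9{100}r^{-2b}\,\mathrm{Id}.
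\]
The Morawetz functional $\cM(w)=\Im\int\bar w\,\nabla\psi\cdot\nabla w$ is bounded by a multiple of $\|w\|_{H^{1/2}}^2$. We set $\cE(w)=\|w\|_{H^{1/2}}^2-c_0\cM(w)$, with $c_0>0$ small.

First let $A=0$, and write $F=F_1+F_2$. Integration by parts gives
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\cM(w)&=2\int\nabla^2\psi(\nabla\bar w,\nabla w)-\int\big(\tfrac12\Delta^2\psi+\nabla\psi\cdot\nabla n\big)|w|^2+\Re\int\bar F\,(2\nabla\psi\cdot\nabla w+\Delta\psi\,w),\\
 \Big|\frac{\mathrm d}{\mathrm dt}\|w\|_{H^{1/2}}^2\Big|&\le\Big|\int\bar w\,[\jb\nabla,n]w\Big|+2\Big|\int\bar F\,\jb\nabla w\Big| .
\end{align*}
The Hessian term yields the positive term in the lemma. The commutator is handled by \eqref{calderon}, and the terms with $F_1$ by the duality of $H^{1/2}$ and $H^{-1/2}$. Pseudodifferential operators of order zero are bounded on $L^2(\jb x^{-2b}\mathrm dx)$. Hence the terms with $F_2$ are at most
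\[
 C\|\jb x^bF_2\|_2\big(\|\jb x^{-b}\nabla w\|_2+\|\jb x^{-b}w\|_2\big),
\]
and Young's inequality absorbs the gradient.

For general $A$, the operator $D_A^2-\Delta$ is symmetric and of order one, with coefficients in $C_b^\infty$. The form $\cE$ is given by a symmetric operator of order one. Their commutator again has order one, so it contributes at most $C_A\|w\|_{H^{1/2}}^2$.
\end{proof}

\section{Local well-posedness and blow-up alternative}\label{sec:lwp}

For an integer $m\ge2$, set
\[
 E_m=1+\|v\|_{H^m}^2+\sum_{|\alpha|=m}\cE(\partial^\alpha u),\qquad I_m=\|\jb x^mu\|_2 .
\]
Let $\varphi_\varepsilon\geq 0$ be a standard mollifier. The \emph{mollified system} is \eqref{sys} with $\varphi_\varepsilon*\rho$ in place of $\rho$.

\begin{lemma}[Energy inequalities]\label{lem:energy}
Let $(u,v)$ be a regular solution of \eqref{sys} or of the mollified system. Then $E_m\sim1+\|u\|_{H^{m+1/2}}^2+\|v\|_{H^m}^2$ and, with $\nu=1/(4m+2)$,
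\begin{align}
 \frac{\mathrm d}{\mathrm dt}E_m&\lesssim1+\big(\|\jb x^bu\|_\infty^2+\|u\|_{W^{1,\infty}}+C_A\big)E_m+\|\nabla n\|_\infty E_m^{1-\nu},\label{energy}\\
 \Big|\frac{\mathrm d}{\mathrm dt}I_m^2\Big|&\lesssim I_m^{2-1/m}\|u\|_{H^m}^{1/m}+C_AI_m^2 .\label{weight}
\end{align}
The implicit constants depend only on $d$, $m$ and a bound for the mass. In particular, they do not depend on $\zeta$ or $\varepsilon$.
\end{lemma}

\begin{proof}
The equivalence follows from mass conservation. Put $S^2=\sum_{|\alpha|=m}\|\jb x^{-b}\nabla\partial^\alpha u\|_2^2$. For $|\alpha|=m$ we apply Lemma~\ref{lem:smooth} to $w=\partial^\alpha u$, with
\[
 F_2=u\,\partial^\alpha n,\qquad F_1=\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}\partial^{\alpha'}n\,\partial^{\alpha-\alpha'}u+[D_A^2,\partial^\alpha]u .
\]
Clearly $\|\jb x^bF_2\|_2^2\lesssim\|\jb x^bu\|_\infty^2E_m$. We estimate the sum in $F_1$ in $H^1$, by applying \eqref{moser} to $\nabla n$ and $\nabla u$. This gives
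\[
 \|F_1\|_{H^{1/2}}\lesssim\|\nabla n\|_\infty\|u\|_{H^m}+\|\nabla u\|_\infty\|v\|_{H^m}+C_A\|u\|_{H^{m+1/2}} .
\]
Interpolation with the mass gives $\|u\|_{H^m}\lesssim E_m^{1/2-\nu}$. So all terms containing $\nabla n$ are bounded by a multiple of $\|\nabla n\|_\infty E_m^{1-\nu}$. Next, summing the usual interpolation inequality over unit cubes, we get for any $\delta>0$
\[
 \sum_{|\alpha|=m}\|\jb x^{-b}\partial^\alpha u\|_2^2\le\delta S^2+C_\delta\|u\|_2^2 .
\]

In the wave equation, $i|\nabla|+\zeta\cdot\nabla$ is skew-adjoint on $H^m$. Separating the terms in which $m+1$ derivatives fall on one factor of $\rho$, and using \eqref{moser} for the others, we find
\[
 \frac{\mathrm d}{\mathrm dt}\|v\|_{H^m}^2\le2\|v\|_{H^m}\|\nabla\rho\|_{H^m}\lesssim\|v\|_{H^m}\big(\|\jb x^bu\|_\infty S+\|u\|_{W^{1,\infty}}\|u\|_{H^m}\big).
\]
We add the inequalities and absorb all terms containing $S$ into $cS^2$. This proves \eqref{energy}.

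For \eqref{weight}, multiply the identity $\partial_t\rho=-2\nabla\cdot(\Im(\bar u\nabla u)+A\rho)$ by $\jb x^{2m}$ and integrate. Then bound $\|\jb x^{m-1}\nabla u\|_2$ by \eqref{interp}.
\end{proof}

The proof of \eqref{weight} uses only that the potential is real. When $A=0$, integration gives
\begin{equation}\label{weight2}
 \|\jb x^mu(t)\|_2\lesssim\|\jb x^mu(0)\|_2+|t|^m\sup_{s\text{ between }0\text{ and }t}\|u(s)\|_{H^m},
\end{equation}
and this holds for free Schr\"odinger waves too. The lifespan will be controlled by
\[
 K(t)=\|\jb xu(t)\|_\infty+\|u(t)\|_{W^{1,\infty}}+\|n(t)\|_{W^{1,\infty}} .
\]

\begin{proposition}[Local well-posedness]\label{prop:lwp}
Let $d\ge2$, and fix $\zeta$ and data in $\cS\times H^\infty$.
\begin{enumerate}
\item[(i)] System \eqref{sys} has a unique maximal regular solution on an interval $[0,T^*(A))$.
\item[(ii)] If $T^*(A)<\infty$, then $K$ is unbounded on $[0,T^*(A))$.
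\item[(iii)] Let $T<T^*(A)$. Suppose that $(A_j)$ is bounded in $C([0,T];C_b^\infty)$ and converges to $A$ locally uniformly on $[0,T]\times\R^d$. Then $T^*(A_j)>T$ for large $j$, and the solutions converge in $C([0,T];\cS\times H^\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Existence and (ii).} The propagator of $i\partial_t+D_A^2$ is bounded on each $\Sigma^m$, locally in time, by standard energy estimates. The mollified system loses no derivatives, so Picard iteration solves it in $\Sigma^m\times H^m$ for each $m\ge k$. Since $\|\varphi_\varepsilon*\rho\|_{H^{m+1}}\le C_{\varepsilon,m}\|u\|_2^2$, all Sobolev norms of $v$ grow at most linearly. The solution of the mollified system is thus global and regular.

Let $G=E_k+I_k^2$. By \eqref{interp} and Sobolev embedding, $K^2\lesssim G$. Lemma~\ref{lem:energy} then gives $G'\lesssim(1+C_A)G^2$. Hence $K$ is bounded, uniformly in $\varepsilon$, on an interval whose length depends only on $G(0)$ and on bounds for $A$. Whenever $K$ is bounded on a finite interval, Lemma~\ref{lem:energy} and Gronwall's inequality bound every $E_m$ and $I_m$ there.

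The embedding $\Sigma^{m+1}\subset\Sigma^m$ is compact. By the Arzel\`a--Ascoli theorem, a subsequence of the Schr\"odinger components converges in $\cS$, uniformly in time. The wave components then converge in $H^\infty$ by Duhamel's formula, and the limit solves \eqref{sys}. If $K$ stays bounded up to a finite time, then so does $G$, and we can restart the construction to pass that time. This proves (ii).

\emph{Uniqueness.} Let $(u,v)$ and $(u',v')$ be solutions on $[0,T]$ with the same data and with coefficients $A$ and $A'$. Put $w=u-u'$ and $y=v-v'$. Then
\[
 i\partial_tw+D_A^2w=nw+(D_{A'}^2-D_A^2)u'+\Re(y)u' .
\]
Since $\rho-\rho'=\Re(\bar w(u+u'))$, we also have
\[
 \frac{\mathrm d}{\mathrm dt}\|y\|_2^2\lesssim(K+K')\|y\|_2\big(\|\jb x^{-b}\nabla w\|_2+\|w\|_2\big).
\]
Lemma~\ref{lem:smooth} with $F_2=\Re(y)u'$ and Gronwall's inequality yield
\begin{equation}\label{diff}
 \sup_{[0,T]}\big(\|w\|_{H^{1/2}}^2+\|y\|_2^2\big)\le C\int_0^T\|(D_{A'}^2-D_A^2)u'\|_{H^1}^2\dd t ,
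\end{equation}
where $C$ depends only on $T$, $C_A$ and $\sup(K+K')$. Taking $A=A'$ gives uniqueness.

\emph{Proof of (iii).} Let $K_j$ and $K$ belong to the solutions for $A_j$ and $A$. Let $[0,T_j)\subset[0,T)$ be the largest interval on which the $j$th solution exists and $K_j\le1+\sup_{[0,T]}K$. On these intervals every $E_m$ and $I_m$ is bounded uniformly in $j$.

Apply \eqref{diff} with $(u',v')$ the solution for $A$. The right-hand side tends to zero, because $u'$ is bounded in $\cS$ and $A_j\to A$ locally uniformly with all spatial derivatives. By interpolation, the differences tend to zero in every $\Sigma^m\times H^m$, uniformly on $[0,T_j)$. So $K_j\le\frac12+\sup_{[0,T]}K$ there for large $j$. By (ii) and continuity, $T_j=T<T^*(A_j)$.
\end{proof}

We apply this with $A=\nabla W$ and $\zeta=0$, and put $\tau^*=T^*(\nabla W)$. The condition $\tau^*>t$ depends only on the path of $(\beta_j)$ on $[0,t]$. By (iii), it defines an open set of such paths, on which the solution at time $t$ is continuous. Hence $\tau^*$ is a stopping time and the solution is adapted.

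\section{Control of the nonlinearity along a fast path}\label{sec:det}

This section is deterministic. Let $\gamma\in C^1([0,\infty);\R^d)$ with $\gamma(0)=0$. We consider \eqref{sys} with $A=0$ and $\zeta=\dot\gamma$, and with data in $\cB_R$. For $\kappa\ge1$, define
\[
 L(t)=\kappa(1+t)^{11/10},\qquad\mathfrak m(\mathrm ds)=\delta_0(\mathrm ds)+(1+s)^{-11/5}\dd s,
\]
and
\begin{equation}\label{Q}
 q(t)=\mathfrak m\big(\{s\in[0,t]:|\gamma(t)-\gamma(s)|\le3L(t)\}\big),\qquad Q_\kappa(\gamma;T_0)=\int_0^{T_0}(1+t)^{1/10}q(t)\dd t .
\end{equation}
We abbreviate $Q_\kappa(\gamma)=Q_\kappa(\gamma;\infty)$. The measure $\mathfrak m$ bounds the strength of the sound emitted at time $s$, and its atom represents the initial wave. Thus $q(t)$ counts the sound that can reach the Schr\"odinger component at time $t$.

\begin{proposition}[Criterion for global existence]\label{prop:crit}
Let $d\ge3$ and $0<T_0\le\infty$, or let $d=2$ and $0<T_0<\infty$. There are constants $\kappa_0\geq1$ and $C$, depending only on $d$ and $R$, and on $T_0$ if $d=2$, with the following property. If
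\[
 \kappa\ge\kappa_0\qquad\text{and}\qquad Q_\kappa(\gamma;T_0)\le\kappa^{-1},
\]
then the solution exists for all finite $t\le T_0$ and satisfies
\begin{equation}\label{concl}
 \|e^{-it\Delta}u(t)-X_0\|_Z\le C\kappa^{-1/2},\qquad\|u(t)\|_\infty\le C\jb t^{-6/5}.
\end{equation}
If $T_0=\infty$, then $e^{-it\Delta}u(t)$ and $e^{-it|\nabla|}v(t,\cdot-\gamma(t))$ converge in every $H^s$ as $t\to\infty$.
\end{proposition}

Put $f(t)=e^{-it\Delta}u(t)$. In the next three lemmas we assume that the solution exists on some finite interval $[0,T]\subset[0,T_0]$, and that
\begin{equation}\label{boot}
 \|f(t)-X_0\|_Z\le1\qquad\text{on }[0,T].
\end{equation}
Implicit constants may depend on the same parameters as $C$ above. They \emph{never depend on $\gamma$, $\kappa$ or $T$}.

The function $Y(t)=v(t,\cdot-\gamma(t))$ satisfies $(\partial_t^2-\Delta)\Re Y=\Delta\rho(t,\cdot-\gamma(t))$. Therefore
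\begin{equation}\label{duhamel}
\begin{aligned}
 n(t,\cdot-\gamma(t))&=\cos(t|\nabla|)n_0+\frac{\sin(t|\nabla|)}{|\nabla|}n_1\\
 &\quad+\int_0^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}\nabla\cdot\big[(\nabla\rho)(s,\cdot-\gamma(s))\big]\dd s .
\end{aligned}
\end{equation}

\subsection{Dispersive decay}

\begin{lemma}\label{lem:decay}
Under \eqref{boot}, we have on $[0,T]$
\begin{gather}
 \|u\|_{W^{1,\infty}}\lesssim\jb t^{-6/5},\qquad\|\jb xu\|_\infty\lesssim1,\qquad\|\jb x^bu\|_\infty\lesssim\jb t^{-27/50},\label{udecay}\\
 \|\nabla\rho\|_2\lesssim\jb t^{-11/5},\qquad\|n\|_{W^{1,\infty}}\lesssim\jb t^{-1}\log(2+t).\label{ndecay}
\end{gather}
In particular, $K\lesssim1$.
\end{lemma}

\begin{proof}
Let $d\ge3$, and define $p\in(2,\infty)$ by $d(\frac12-\frac1p)=\frac65$. Since $\frac65<\frac54$, H\"older's inequality gives $\|g\|_{p'}\lesssim\|\jb x^{5/4}g\|_2$. For $t\ge1$, Sobolev embedding and the dispersive estimate yield
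\[
 \|u(t)\|_{W^{1,\infty}}\lesssim\|e^{it\Delta}\jb\nabla^kf(t)\|_p\lesssim t^{-6/5}\|f(t)\|_Z .
\]
For $t\le1$ we use $\|u\|_{H^k}\lesssim1$. This proves the first bound in \eqref{udecay}.

The Galilean vector field $\Gamma=x+2it\nabla$ satisfies $\Gamma u=e^{it\Delta}(xf)$, so $\|\Gamma u\|_{H^k}\lesssim1$. Thus
\[
 \|xu\|_\infty\le\|\Gamma u\|_\infty+2t\|\nabla u\|_\infty\lesssim1 .
\]
The third bound follows from the first two, because $\frac65(1-b)=\frac{27}{50}$.

Using the identity $t\nabla\rho=\Im(\bar u\,\Gamma u)$ for $t\ge1$, and the product rule for $t\le1$, we obtain
\[
 \|\nabla\rho\|_2\lesssim\jb t^{-11/5},\qquad\|\nabla\rho\|_{W^{k-1,1}}\lesssim\jb t^{-1}.
\]
For dyadic $\lambda$, the Littlewood--Paley pieces of a free wave obey
\[
 \|e^{\pm it|\nabla|}P_\lambda g\|_\infty\lesssim\lambda^d(1+\lambda|t|)^{-(d-1)/2}\|P_\lambda g\|_1 .
\]
As $d\ge3$, summation over $\lambda$ gives
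\[
 \|\cos(t|\nabla|)g\|_{W^{1,\infty}}+\big\||\nabla|^{-1}\sin(t|\nabla|)g\big\|_{W^{1,\infty}}\lesssim\jb t^{-1}\|g\|_{W^{d+2,1}} .
\]
We insert this in \eqref{duhamel}. Since $k-1=d+3$, we get
\[
 \|n(t)\|_{W^{1,\infty}}\lesssim\jb t^{-1}+\int_0^t\jb{t-s}^{-1}\jb s^{-1}\dd s\lesssim\jb t^{-1}\log(2+t).
\]

If $d=2$, then $T_0<\infty$ and no decay is needed. All bounds follow by Sobolev embedding from $\|u\|_{H^k}+\|\Gamma u\|_{H^k}\lesssim1$ and $\|v(t)\|_{H^{k-1}}\lesssim1+\int_0^t\|u\|_{H^k}^2\dd s$.
\end{proof}

\subsection{Slow growth of high norms}

\begin{lemma}\label{lem:growth}
Under \eqref{boot}, for every integer $m\ge k$,
\begin{equation}\label{growth}
 \|u(t)\|_{H^m}+\|v(t)\|_{H^m}\lesssim_m\jb t^{1/2},\qquad\|\jb x^mu(t)\|_2\lesssim_m\jb t^{m+1/2}.
\end{equation}
For $m\le M-1$ the constants are uniform on $\cB_R$. For larger $m$ they also depend on higher norms of the data.
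\end{lemma}

\begin{proof}
Let $h(t)=\jb t^{-1}\log(2+t)$. By \eqref{energy} with $A=0$ and Lemma~\ref{lem:decay},
\[
 E_m'\lesssim1+\jb t^{-27/25}E_m+hE_m^{1-\nu}.
\]
Young's inequality gives
\[
 hE_m^{1-\nu}\le\jb t^{-1-\nu}E_m+h^{1/\nu}\jb t^{(1-\nu^2)/\nu}.
\]
The last term equals $\jb t^{-\nu}\log^{1/\nu}(2+t)$, which is bounded. The coefficients of $E_m$ are integrable on $[0,\infty)$, so Gronwall's inequality yields $E_m\lesssim\jb t$. The weighted bound then follows from \eqref{weight2}.
\end{proof}

\subsection{Finite speed of sound}
From now on $m=M-1=100(k+2)$.

\begin{lemma}\label{lem:sweep}
Under \eqref{boot}, we have on $[0,T]$
\[
 \|nu(t)\|_2\lesssim\jb t^{-6/5}q(t)+\kappa^{-1}\jb t^{-3}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and write $L=L(t)\geq t$. By \eqref{growth}, for all $s\in[0,t]$,
\begin{equation}\label{tails}
 \|u(s)\|_{L^2(|x|>L)}\lesssim L^{-m}\jb t^{m+1/2}\lesssim\kappa^{-1}\jb t^{-3}.
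\end{equation}

We estimate $n(t)$ on $\{|x|\le L\}$, that is, the right-hand side of \eqref{duhamel} on the ball $B(\gamma(t),L)$. The propagators there have kernels supported in $\{|x|\le t\}$. So we may first restrict $n_0$, $n_1$ and $(\nabla\rho)(s,\cdot-\gamma(s))$ to $B(\gamma(t),2L)$. The operator $|\nabla|^{-1}\sin((t-s)|\nabla|)\nabla\cdot$ has norm at most one on $L^2$. Hence the source at time $s$ contributes at most
\[
 \|\nabla\rho(s)\|_{L^2(B(\gamma(t)-\gamma(s),\,2L))}.
\]
If $|\gamma(t)-\gamma(s)|\le3L$, we bound this by $C\jb s^{-11/5}$, using \eqref{ndecay}. Otherwise the ball lies in $\{|x|>L\}$, and \eqref{udecay} and \eqref{tails} give the bound
\[
 2\|\nabla u(s)\|_\infty\|u(s)\|_{L^2(|x|>L)}\lesssim\jb s^{-6/5}\kappa^{-1}\jb t^{-3}.
\]

The free wave in \eqref{duhamel} has $L^2$-norm at most $\|Y_0\|_2$. If $|\gamma(t)|>3L$, it contributes at most
\[
 \|n_0\|_{L^2(|x|>L)}+t\|n_1\|_{L^2(|x|>L)}\lesssim\kappa^{-1}\jb t^{-3}.
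\]
Integrating in $s$, we arrive at
\[
 \|n(t)\|_{L^2(|x|\le L)}\lesssim q(t)+\kappa^{-1}\jb t^{-3}.
\]
The lemma now follows from
\[
 \|nu\|_2\le\|n\|_{L^2(|x|\le L)}\|u\|_\infty+\|n\|_\infty\|u\|_{L^2(|x|>L)},
\]
together with Lemma~\ref{lem:decay} and \eqref{tails}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}
Assume \eqref{boot}, and put $F=nu$, so that $\partial_tf=-ie^{-it\Delta}F$. By \eqref{moser} and Lemmas~\ref{lem:decay} and \ref{lem:growth},
\[
 \|F\|_{H^m}\lesssim\jb t^{1/2},\qquad\|\jb x^mF\|_2\lesssim\jb t^{m+1/2}.
\]
By \eqref{weight2} for the free flow, $e^{-it\Delta}F$ obeys the same two bounds. Let $\theta=(k+\frac54)/m\le\frac1{100}$. Then \eqref{interp} gives
\[
 \|\partial_tf\|_Z\lesssim\jb t^{\frac54+\frac\theta2}\|F\|_2^{1-\theta}.
\]
By H\"older's inequality,
\begin{equation}\label{holder}
 \int_0^T\jb t^{\frac54+\frac\theta2}\|F\|_2^{1-\theta}\dd t\le\Big(\int_0^T\jb t^{\frac{13}{10}}\|F\|_2\dd t\Big)^{1-\theta}\Big(\int_0^\infty\jb t^{\frac95-\frac1{20\theta}}\dd t\Big)^{\theta}.
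\end{equation}
The last integral is finite. By Lemma~\ref{lem:sweep} and the hypothesis,
\begin{equation}\label{integrated}
 \int_0^T\jb t^{\frac{13}{10}}\|F\|_2\dd t\lesssim Q_\kappa(\gamma;T_0)+\kappa^{-1}\le2\kappa^{-1}.
\end{equation}
Thus $\|f(t)-X_0\|_Z\le C\kappa^{-1/2}$ on $[0,T]$, with $C$ independent of $\kappa$, $\gamma$ and $T$.

Choose $\kappa_0\geq1$ with $C\kappa_0^{-1/2}\le\frac12$. For $\kappa\ge\kappa_0$ we have improved \eqref{boot}. Since $f$ is continuous in $Z$, this bound holds for all $t\le T_0$ in the interval of existence. There $K$ is bounded by Lemma~\ref{lem:decay}. So Proposition~\ref{prop:lwp}(ii) excludes blow-up at any finite time $t\le T_0$, and \eqref{concl} follows.

Finally, let $T_0=\infty$ and $s>0$. Choose an integer $m'\ge\max\{k,100s\}$ and put $\theta'=s/m'\le\frac1{100}$. Interpolation and Lemmas~\ref{lem:decay} and \ref{lem:growth} give
\[
 \|F\|_{H^s}\lesssim\jb t^{\theta'/2}\|F\|_2^{1-\theta'},\qquad\|\nabla\rho\|_{H^s}\lesssim\jb t^{\theta'/2-\frac{11}5(1-\theta')}.
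\]
The first function is integrable by \eqref{holder} with $\theta'$ in place of $\theta$, and \eqref{integrated}. The second is clearly integrable. They bound the $H^s$-norms of $\partial_tf$ and of $\partial_t(e^{-it|\nabla|}Y)$, respectively, which proves the convergence.\qed

\section{Global control of integrated Brownian motion}\label{sec:prob}

Let $B$ be as in \eqref{linear}, and put $\gamma_1(t)=2\int_0^tB$. The path in \eqref{frame} is $\sigma\gamma_1$. By \eqref{Q}, the quantity $Q_\kappa(\sigma\gamma_1;T_0)$ is non-increasing in $\sigma$.

\begin{lemma}\label{lem:prob}
Let $\kappa\ge1$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] If $B\not\equiv0$ and $T_0<\infty$, then $Q_\kappa(\sigma\gamma_1;T_0)\to0$ in probability as $\sigma\to\infty$.
\item[(ii)] If the $e_j$ span a space of dimension at least three, then
\[
 \EE\,Q_\kappa(\sigma\gamma_1)\lesssim(\kappa/\sigma)^{2/3}+(\kappa/\sigma)^3,
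\]
with a constant depending only on the $e_j$.
\item[(iii)] Under the assumption of (ii), $\PP(Q_\kappa(\sigma\gamma_1)\le\delta)>0$ for every $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a standard Brownian motion $\beta$ and $0\le s<t$, the integral $\int_s^t\beta$ is Gaussian with variance
\begin{equation}\label{var}
 (t-s)^2s+\tfrac13(t-s)^3\ge\tfrac13(t-s)^2t .
\end{equation}

(i) By \eqref{var}, $\gamma_1(t)\ne\gamma_1(s)$ almost surely for each $s<t$. Dominated convergence gives $\EE\,Q_\kappa(\sigma\gamma_1;T_0)\to0$.

(ii) Put $h=\kappa/\sigma$ and $r(t)=h(1+t)^{11/10}t^{-1/2}$. Project onto a three-dimensional subspace of the span of the $e_j$, and bound the Gaussian density by its maximum. By \eqref{var}, uniformly in $z\in\R^d$,
\begin{equation}\label{ball}
 \PP\big(|\sigma\gamma_1(t)-\sigma\gamma_1(s)+z|\le3L(t)\big)\lesssim\min\Big\{1,\Big(\frac{r(t)}{t-s}\Big)^3\Big\}.
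\end{equation}
We integrate the right-hand side against $\mathfrak m(\mathrm ds)$. On $[0,t/2]$ we use that $\mathfrak m$ is finite. On $[t/2,t]$ we use that its density is $O(\jb t^{-11/5})$. This gives
\[
 \EE\,q(t)\lesssim\min\{1,(r(t)/t)^3\}+\jb t^{-11/5}r(t).
\]
For $t\le1$ we have $r(t)\lesssim ht^{-1/2}$, and for $t\ge1$ we have $r(t)\lesssim ht^{3/5}$. Therefore
\begin{align*}
 \EE\,Q_\kappa(\sigma\gamma_1)&\lesssim\int_0^1\big(\min\{1,h^3t^{-9/2}\}+ht^{-1/2}\big)\dd t+\int_1^\infty\big(h^3t^{-11/10}+ht^{-3/2}\big)\dd t\\
 &\lesssim h^{2/3}+h^3 .
\end{align*}

(iii) Choose $j$ with $e_j\ne0$, and shift $\beta_j(t)$ by $\lambda\min\{t,1\}$. This replaces $\sigma\gamma_1$ by $\sigma\gamma_1+\lambda g$, where $g(t)=2\sigma e_j\int_0^t\min\{s,1\}\dd s$ is injective. For each $s<t$, the probability in \eqref{ball} with $z=\lambda(g(t)-g(s))$ tends to zero as $\lambda\to\infty$. The majorant in \eqref{ball} does not depend on $\lambda$, and is integrable by the proof of (ii). Hence $\EE\,Q_\kappa(\sigma\gamma_1+\lambda g)\to0$.

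So $Q_\kappa(\sigma\gamma_1+\lambda g)\le\delta$ with positive probability for some $\lambda$. The derivative of the shift lies in $L^2(0,\infty)$. By the Cameron--Martin theorem, the shifted and the original Wiener measures are equivalent, and the claim follows.
\end{proof}

\section{Noise-regularization on scattering}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\kappa_0$ from Proposition~\ref{prop:crit} with $T_0=\infty$, and define
\[
 \sigma_*=\inf\big\{\sigma>0:Q_{\kappa_0}(\sigma\gamma_1)\le\kappa_0^{-1}\big\}.
\]
By monotonicity in $\sigma$, this is a random variable, and $Q_{\kappa_0}(\sigma\gamma_1)\le\kappa_0^{-1}$ whenever $\sigma>\sigma_*$. For $\sigma\ge2\kappa_0$, Markov's inequality and Lemma~\ref{lem:prob}(ii) give
\[
 \PP(\sigma_*\ge\sigma)\le\PP\big(Q_{\kappa_0}(\tfrac\sigma2\gamma_1)>\kappa_0^{-1}\big)\lesssim\kappa_0^{5/3}\sigma^{-2/3}.
\]
After enlarging the constant, this proves \eqref{tail} for all $\sigma>0$.

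If $\sigma>\sigma_*$, then Proposition~\ref{prop:crit} applies to the path $\sigma\gamma_1$ and to all data in $\cB_R$. Assertion (i) follows through \eqref{frame} and \eqref{flow}.

For each integer $\kappa\ge\kappa_0$, Lemma~\ref{lem:prob}(ii) and monotonicity show that $Q_\kappa(\sigma\gamma_1)\to0$ almost surely as $\sigma\to\infty$. By \eqref{concl} and the unitarity of $\cU_\sigma(t)$, almost surely
\[
 \limsup_{\sigma\to\infty}\ \sup_{\cB_R}\ \sup_{t\ge0}\|X(t)-\cU_\sigma(t)X_0\|_2\lesssim\kappa^{-1/2}.
\]
Letting $\kappa\to\infty$ proves (ii). Assertion (iii) follows from Lemma~\ref{lem:prob}(iii), applied with $\sigma/2$ in place of $\sigma$ and with $\kappa=\kappa_0$, $\delta=\kappa_0^{-1}$.\qed

\subsection{Proof of Theorem \ref{thm:bounded}}
Put $e_j=\nabla\phi_j(0)$, and let $\tau^*_\sigma$ be the lifespan for the linear noise \eqref{linear} with these vectors. For fixed $\sigma$ and a fixed Brownian path, the coefficients
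\[
 A_\ell(t,x)=\nabla W(t,x)=\sigma\sum_{j=1}^N(\nabla\phi_j)(x/\ell)\beta_j(t),\qquad\ell\ge1,
\]
are bounded in $C([0,T];C_b^\infty)$. As $\ell\to\infty$, they converge locally uniformly to $\sigma B(t)$. By Proposition~\ref{prop:lwp}(iii), if $\tau^*_\sigma>T$, then $\tau^*_{\sigma,\ell}>T$ for all large $\ell$. Fatou's lemma yields
\[
 \liminf_{\ell\to\infty}\PP(\tau^*_{\sigma,\ell}>T)\ge\PP(\tau^*_\sigma>T).
\]

Choose $R$ such that the data lie in $\cB_R$. By Proposition~\ref{prop:crit} with $T_0=T$, the right-hand side is at least $\PP(Q_{\kappa_0}(\sigma\gamma_1;T)\le\kappa_0^{-1})$. This tends to one as $\sigma\to\infty$, by Lemma~\ref{lem:prob}(i). If the $e_j$ span a space of dimension at least three, then Theorem~\ref{thm:main} gives $\PP(\tau^*_\sigma=\infty)\ge1-C\sigma^{-2/3}$, which proves the second assertion.\qed

\end{document}
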